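\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title[Enveloping algebras of Kac--Moody algebras]{On the isomorphism problem for enveloping algebras of Kac--Moody algebras}
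\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that indecomposable infinite dimensional Kac--Moody algebras with isomorphic enveloping algebras are isomorphic, and that an affine Kac--Moody algebra is determined by its enveloping algebra among all complex Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

For a Lie algebra $\fa$ we write $U(\fa)$ for its enveloping algebra, $\fz(\fa)$ for its center, and $\bar\fa=\fa/\fz(\fa)$. Let $A=(a_{ij})$ be an indecomposable generalized Cartan matrix, not necessarily symmetrizable. Let $\tilde\g$ be the complex Lie algebra with generators $e_i,f_i,h_i$ and relations
\begin{equation}\label{rel}
[h_i,h_j]=0,\quad [e_i,f_j]=\delta_{ij}h_i,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j.
\end{equation}
It is graded by the root lattice $Q=\bigoplus\ZZ\alpha_i$. Its degrees lie in $Q_+\cup -Q_+$, and its degree zero part is $\fh=\bigoplus\CC h_i$. By the Kac--Moody algebra $\g=\g_A$ we mean the quotient of $\tilde\g$ by the largest graded ideal meeting $\fh$ trivially. This is the derived algebra $\g'(A)$ of \cite{K}. We denote by $\g_\ZZ$ the Lie subring generated by the $e_i,f_i$, and put $\g_p=\g_\ZZ/p\g_\ZZ$.

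The isomorphism problem for enveloping algebras is the following question.

\begin{problem}
Which complex Lie algebras $\fa$ have the property that an isomorphism of $\CC$-algebras $U(\fa)\cong U(L)$ forces $\fa\cong L$?
\end{problem}

See \cite{RU} and the survey \cite{U} for its history. Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} solved the problem for nilpotent Lie algebras. Their method recovers a pronilpotent completion, and a perfect Lie algebra has no nonzero nilpotent quotient. The finite dimensional semisimple case follows from the work of Alev and Polo \cite{AP}, as noted by Tikaradze \cite{T1}, who treated further finite dimensional Lie algebras by reduction modulo $p$. Peterson and Kac \cite{PK} showed that a symmetrizable Kac--Moody algebra determines its matrix. We know of no earlier result recovering an infinite dimensional Kac--Moody algebra from its enveloping algebra. An isomorphism need not preserve the PBW filtration, as the automorphism $\exp(\ad(e_i^2))$ shows.

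Our main result is as follows.

\begin{theorem}\label{main}
Assume that $A$ is not of finite type. Let $L$ be any complex Lie algebra such that $U(L)\cong U(\g)$. Then there is a surjective homomorphism $L\to\g$. It is an isomorphism in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is of affine type, twisted or not;
\item[(b)] $\bar L$ is simple;
\item[(c)] the center of $\g_p$ lies in degree zero for all large $p$.
\end{enumerate}
\end{theorem}

This solves the problem for affine algebras, and it solves it within the class of indecomposable Kac--Moody algebras, see Corollary \ref{KM}. When $A$ is indefinite and $L$ is arbitrary we obtain only the surjection: we do not know whether (c) always holds.

The proof uses the Poisson bracket on the center modulo large primes, a method of Belov-Kanel and Kontsevich \cite{BK} and Tsuchimoto \cite{Ts}. In finite dimension, Tikaradze \cite{T1} used it to read off the Lie algebra from a cotangent space of the center. In our situation the enveloping algebra is not finite over its center, and the reductions of $L$ are not known in advance to be restricted. We describe the center using the coproduct of $U(L)$. This requires control of the finite dimensional ideals of the reductions of $L$, which we obtain from the representation theory of $\g$.

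\section{Enveloping algebras in characteristic $p$}

Suppose that a Lie algebra $\fa$ over a field is given with a finite set of generators, each with a positive integer weight. Filter $U(\fa)$ by the weight of associative words and $\fa$ by the weight of Lie words. By the PBW theorem, the first filtration induces the second, and $\gr U(\fa)=U(\gr\fa)$ is a domain. So the resulting length function $\ell$ satisfies
\begin{equation}\label{val}
\ell(uv)=\ell(u)+\ell(v).
\end{equation}
All weights equal $1$ unless stated otherwise. The length of an element is at least its PBW degree.

For the rest of this section $p$ is odd, and $\fa$ is the reduction modulo $p$ of a finitely generated Lie algebra over $\ZZ_p$ which is free as a module. Let $Z$ be the center of $U(\fa)$, let $\fm\subset Z$ be the kernel of the augmentation, and put $\fz=\fz(\fa)$. Denoting lifts to $\ZZ_p$ by a tilde, we equip $Z$ with the Poisson bracket
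$$\{z,w\}=-\tfrac1p[\tilde z,\tilde w]\bmod p .$$
It takes values in $\fm$, so $\fm/\fm^2$ is a Lie algebra.

The primitive elements of $U(\fa)$ are spanned by the $y^{p^j}$ with $y\in\fa$, $j\ge0$. By Jacobson's formula, those of PBW degree less than $p^2$ have the form $y^p-x$ with $x,y\in\fa$, and $y$ depends linearly on the element. Let $P$ be the space of central elements of this form. The next lemma is a version of a computation of Kac and Radul \cite{KR} which does not assume $\fa$ to be restricted.

\begin{lemma}\label{bracket}
If $\pi=y^p-x$ and $\pi'=y'^p-x'$ lie in $P$, then $\{\pi,\pi'\}=[y,y']^p-x''$ for some $x''\in\fa$.
\end{lemma}

\begin{proof}
We have $\Delta\tilde\pi\equiv\tilde\pi\otimes1+1\otimes\tilde\pi$ modulo $p$, and likewise for $\pi'$. As $\pi,\pi'$ are central, $[\tilde\pi,\tilde\pi']$ is primitive modulo $p^2$. So $\{\pi,\pi'\}$ is primitive, and it suffices to find its symbol.

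Let $D$ be the derivation $\frac1p\ad\tilde\pi$ of $U(\fa)$. For $v\in\fa$, the formula
$$[\tilde y^p,\tilde v]=\sum_{i=1}^p\binom pi(\ad\tilde y)^i(\tilde v)\,\tilde y^{p-i}$$
shows that $Dv$ has PBW degree at most $p$, with degree $p$ symbol $[y,v]y^{p-1}$. Let $\partial$ be the derivation $\ad y'$ of $\Sym\fa$, so that $\partial^p=\ad x'$. Then $D\pi'=(\ad y')^{p-1}(Dy')-Dx'$ has PBW degree at most $p$, with degree $p$ symbol
$$y^{p-1}\partial^py-\partial^{p-1}(y^{p-1}\partial y)=(\partial y)^p=-[y,y']^p .$$
The first equality is Hochschild's identity for a derivation in characteristic $p$.
\end{proof}

We now describe the center. For the relation between central elements and finite dimensional ideals, compare \cite{BP}.

\begin{lemma}\label{center}
Assume that $\fa$ is perfect and that its finite dimensional ideals are central.
\begin{enumerate}
\item[(i)] Every $z\in Z$ with $\ell(z)<p^2$ is a linear combination of products $\pi_1\cdots\pi_r$ with $\pi_j\in P$ and $\sum\ell(\pi_j)\le\ell(z)$. Moreover, $\ell(y^p-x)\ge p\,\ell(y)$ for $x,y\in\fa$.
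\item[(ii)] The rule $y^p-x\mapsto\bar y$ defines a Lie algebra homomorphism $\lambda:(P+\fm^2)/\fm^2\to\bar\fa$.
\item[(iii)] Let $z,w\in\fm$ have length less than $p^2$. If $\lambda(w)=0$ and $\{w,z\}=az$ with $a\in\FF_p^*$, then $z\in\fz U(\fa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V$ is a finite dimensional submodule of a tensor product of $\fa$-modules $M\otimes N$, then the smallest subspace $N_0$ with $V\subset M\otimes N_0$ is a finite dimensional submodule of $N$. Let $V\subset\Sym\fa$ be a finite dimensional submodule. Applying this remark to its image under the differential $\Sym\fa\to\Sym\fa\otimes\fa$, we get $dV\subset\Sym\fa\otimes\fz$. Hence $V$ lies in the subalgebra generated by $\fz$ and $p$-th powers, and is a trivial module. It follows that a finite dimensional adjoint submodule of $U(\fa)$ has trivial composition factors. Since $\fa$ is perfect, it is central.

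Applying the remark to the invariant tensor $\Delta z$, for $z\in Z$, we conclude that $Z$ is a Hopf subalgebra. An irreducible cocommutative Hopf algebra is the restricted enveloping algebra of its primitive elements if and only if $f^p=0$ for every functional $f$ with $f(1)=0$ \cite[Section 13.2]{S}. This condition passes from $U(\fa)$ to $Z$. So $Z$ is the restricted enveloping algebra of the space $P'$ of all central primitive elements.

(i) Choose a basis of $P'$ adapted to the length filtration. The monomials in this basis with exponents less than $p$ span $Z$. The symbols of the basis elements are linearly independent primitive elements of $U(\gr\fa)$, so the symbols of these monomials are linearly independent. Thus every monomial occurring in $z$ has length at most $\ell(z)<p^2$, and its factors lie in $P$. The last inequality holds because the symbols of $y^p$ and $x$ in $U(\gr\fa)$ cannot cancel.

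(ii) We have $P'\cap\fm^2=\{\pi^p:\pi\in P'\}$. Comparing PBW degrees gives $P\cap\fm^2=\{y^p:y\in\fz\}$. So $\lambda$ is well defined, and it preserves brackets by Lemma \ref{bracket}.

(iii) Let $Z_1$ be the subalgebra generated by $P$. It contains $z$ and $w$. By Lemma \ref{bracket}, $\fz Z_1$ is a Poisson ideal of $Z_1$. Elements of $P$ with linearly independent images under $\lambda$ have algebraically independent images in $U(\bar\fa)$. Therefore $Z_1/\fz Z_1=\Sym(\lambda(P))$, with its linear Poisson bracket. The image of $w$ in this ring has no constant or linear term, so $\{w,-\}$ raises the order of vanishing at the origin. Hence the image of $z$ is zero.
\end{proof}

\section{Auxiliary results}

From now on $A$ is not of finite type, and we identify $U(L)$ with $U=U(\g)$. Since $\g$ is perfect, $U$ has only one character. So the two augmentations agree and $L$ is perfect. Fix a finite set $Y\subset L$ generating the algebra $U$. It generates $L$ as a Lie algebra.

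The homogeneous components of $\g_\ZZ$ are free abelian groups of finite rank, and $\g_\ZZ\otimes\CC=\g$. For a commutative ring $R$ put $U_R=U(\g_\ZZ)\otimes R$. Choose a finitely generated subring $S\subset\CC$ such that $Y$ is a generating set of the $S$-algebra $U_S$, and such that all primes $p\le\max_{i,j}|a_{ij}|$ are invertible in $S$. Let $L_S$ be the Lie $S$-algebra generated by $Y$. If $F$ is the fraction field of $S$, then $L_F=L_S\otimes F$ is a form of $L$, and $U(L_F)=U_F$.

Given an embedding $S\hookrightarrow\ZZ_p$, let $L_{\ZZ_p}\subset U_{\ZZ_p}$ be the Lie $\ZZ_p$-algebra generated by $Y$. It is a submodule of a free module, hence free. The surjection $U(L_{\ZZ_p})\to U_{\ZZ_p}$ has torsion free source and is bijective after inverting $p$, so it is bijective. Writing $L_p=L_{\ZZ_p}/pL_{\ZZ_p}$, we get
$$U(L_p)=U(\g_p).$$
Both Lie algebras are perfect.

In the affine case we denote by $c\in\bigoplus\ZZ h_i$ an indivisible element spanning $\fz(\g)$. The goal of this section is the following statement, which applies in particular to $L=\g$.

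\begin{prop}\label{key}
After enlarging $S$, the following holds for every embedding $S\hookrightarrow\ZZ_p$. All finite dimensional ideals of $L_p$ are central. If $A$ is affine, they are contained in $\FF_pc$.
\end{prop}

We need one lemma for each type. Recall that if $A$ is indefinite, then
\begin{equation}\label{ind}
\text{no nonzero }\delta\in Q_+\text{ vanishes on }\fh,
\end{equation}
see \cite[Theorem 4.3]{K}.

\begin{lemma}\label{indefinite}
If $A$ is indefinite and $p>\max_{i,j}|a_{ij}|$, then $\g_p$ acts by zero on each of its finite dimensional modules.
\end{lemma}

\begin{proof}
We extend scalars to $\bar\FF_p$. By the bound on $p$, the automorphisms $\exp(\ad e_i)$ and $\exp(\ad f_i)$ preserve $\g_\ZZ\otimes\ZZ_p$, and each $e_i$ generates $\g_p$ as an ideal. Using the usual lifts of the simple reflections, we obtain for every real root $\beta$ an element of degree $\beta$ generating $\g_p$ as an ideal.

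If the lemma fails, then $\g_p$ has a nonabelian simple quotient $M$ of finite dimension $n$. Let $B_\alpha\subset\End M$ be the image of $U(\g_p)_\alpha$ under the adjoint action. Then $\sum B_\alpha=\End M$ by Burnside's theorem, and $B_\beta\neq0$ for every real root $\beta$. The set
$$\Sigma=\{\delta\in Q:\mathrm{id}_M\in B_\delta\}$$
is closed under addition. Applying $B_\delta$ to the nonzero image of $h_i$ shows that every $\delta\in\Sigma$ is a root or zero. So $\Sigma\subset Q_+\cup-Q_+$.

There is a multilinear central polynomial for $n\times n$ matrices which is not an identity and is alternating in its first $n^2$ variables \cite[Theorem 1.4.14]{R}. It is nonzero on some $b_1,\dots,b_N$ with $b_j\in B_{\gamma_j}$, and $b_1,\dots,b_{n^2}$ is then a basis of $\End M$. Let $\beta$ be a real root and $0\ne b\in B_\beta$. Choose $j\le n^2$ such that $b_j$ occurs in the expansion of $b$. Substituting $b$ for $b_j$ again gives a nonzero scalar, so
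$$\beta-\gamma_j+(\gamma_1+\dots+\gamma_N)\in\Sigma .$$
Thus all real roots lie within bounded distance of $\Sigma$.

There are infinitely many real roots of each sign, so $\Sigma$ contains nonzero elements of each sign. Two such elements of opposite signs have a positive integer combination of height zero. This combination lies in $\Sigma$, so it vanishes. Hence $\Sigma$ is contained in a line $\mathbb R\delta$ with $0\ne\delta\in Q_+$. The real roots form an unbounded Weyl group invariant set within bounded distance of this line, so the line is invariant. As $A$ is indecomposable of size at least two, $\delta$ is fixed by all simple reflections. This contradicts \eqref{ind}.
\end{proof}

If $A$ is affine, then $\bar\g$ is a possibly twisted loop algebra, and it has many finite dimensional modules. Here we use two known theorems. By Biswal and Sierra \cite{BS}, every proper quotient of $U/cU=U(\bar\g)$ has finite Gelfand--Kirillov dimension. By Small, Stafford and Warfield \cite{SSW}, a finitely generated algebra of Gelfand--Kirillov dimension at most one has nilpotent prime radical, and its quotient by this radical is a finite module over its center.

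\begin{lemma}\label{affine}
Let $A$ be affine, and regard $M=L/(L\cap\CC c)$ as a module over $U=U(L)$ by the adjoint action. Then $M$ has no nonzero finite dimensional submodules. Moreover, there are a submodule $M'$ of finite codimension and an element $b\in U$, acting on $M'$ by a $U$-endomorphism, such that $M'$ is a free $\CC[b]$-module of finite rank.
\end{lemma}

\begin{proof}
The Lie algebra $L$ is infinite dimensional, since $U$ has infinite Gelfand--Kirillov dimension. Comparing PBW degrees in $U(L)$ gives $L\cap cU=L\cap\CC c$.

Let $I$ be an ideal of $L$ not contained in $\CC c$. Then $U(L/I)/(c)$ is a proper quotient of $U/cU$. Its associated graded algebra is the quotient of $\Sym(L/I)$ by one element, which is zero or nonconstant. By \cite{BS}, $L/I$ must be finite dimensional. So every nonzero submodule of $M$ has finite codimension. This proves the first assertion.

The loop realization of $\bar\g$ gives a homomorphism $\rho:U\to M_n(\CC[t^{\pm1}])$ killing $c$, whose specializations include uncountably many nonisomorphic simple modules. A finite dimensional perfect Lie algebra has only countably many finite dimensional simple modules. Hence $\rho(L)$ is infinite dimensional, and $\rho$ embeds $M$ in $\mathfrak{gl}_n(\CC[t^{\pm1}])$. The adjoint action of $L$ on the latter space is $\CC[t^{\pm1}]$-linear. So the image $B$ of $U$ in $\End M$ has Gelfand--Kirillov dimension at most one.

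Let $J$ be the prime radical of $B$. By \cite{SSW} there is a nonzero submodule $M'$ killed by $J$. It has finite codimension in a finitely generated module over a finitely generated algebra, so it is finitely generated. By \cite{SSW}, the Artin--Tate lemma and Noether normalization, $B/J$ is finite over $\CC[b]$ for a central element $b$, which we lift to $U$. The $\CC[b]$-torsion of $M'$ is a finite dimensional submodule, so it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
A finite dimensional ideal of $L_p$ is a finite dimensional module over $U(L_p)=U(\g_p)$. So in the indefinite case it is central by Lemma \ref{indefinite}.

Let $A$ be affine, and keep the notation of Lemma \ref{affine}. Choose a $\CC[b]$-basis $m_j$ of $M'$ and a basis $t_k$ of a vector space complement of $M'$ in $M$. Put
$$M'_S=\bigoplus_j S[b]m_j,\qquad M_S=M'_S\oplus\bigoplus_k St_k .$$
Enlarge $S$ so that $b\in U_S$, the $m_j,t_k$ lie in the image of $L_S$, and $c\in L_S$ if $c\in L$. We also arrange that $Ym_j\subset M'_S$, and that $M_S$ contains $Yt_k$ and the image of $Y$. Since $b$ commutes with $Y$ on $M'$, both $M'_S$ and $M_S$ are $U_S$-modules, and $M_S$ is the image of $L_S$. The kernel of $L_p\to M_p=M_S\otimes\FF_p$ therefore lies in $\FF_pc$. It remains to show that any finite dimensional submodule $V\subset M_p$ is zero.

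As $M'_S\otimes\FF_p$ is free over $\FF_p[b]$, it meets $V$ trivially. So $\chi(b)V=0$, where $\chi$ is the characteristic polynomial of $b$ on $M_S/M'_S$. Since $\chi$ is monic, this bounds the degrees in $b$ of the coordinates of elements of $V$, independently of the embedding $S\hookrightarrow\ZZ_p$. Thus $V$ lies in the reduction of a fixed summand $V_0\subset M_S$ of finite rank. Define
$$V_{r+1}=\{v\in V_r:Yv\subset V_r\}.$$
Over $\CC$ this chain reaches zero after finitely many steps, by Lemma \ref{affine}. This says that a certain finite matrix over $S$ has zero kernel. After inverting one of its minors the same holds modulo $p$, and so $V=0$.
\end{proof}

\section{Proof of the main result}

We begin with two standard facts about $\g$, with short proofs covering nonsymmetrizable matrices.

\begin{lemma}\label{standard}
\textup{(i)} Every central extension of $\g$ or of $L$ splits.

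\textup{(ii)} If $A$ is indefinite, then every proper ideal of $\tilde\g$ maps to zero in $\bar\g$. In particular $\bar\g$ is simple. No nonzero element of $\bar\g$ commutes with all $e_i$, or with all $f_i$.
\end{lemma}

\begin{proof}
(i) In a central extension of $\g$, the generalized $\fh$-weight spaces of nonzero weight project isomorphically onto those of $\g$. Lift $e_i,f_i$ to weight vectors, and lift $h_i$ to their bracket. These lifts satisfy \eqref{rel}, as well as every relation of $\g$ of nonzero weight. The kernel of $\tilde\g\to\g$ is generated by elements of nonzero weight: by \eqref{ind} in the indefinite case, and by the Gabber--Kac theorem \cite[Theorem 9.11]{K} in the affine case. So the extension splits. The statement for $L$ follows from
$$H_2(L,\CC)=\Tor_2^U(\CC,\CC)=H_2(\g,\CC)=0 .$$

(ii) A proper ideal $I$ is the sum of its $\fh$-weight spaces, and by \eqref{ind} its zero weight space is $I\cap\fh$. All $\alpha_i$ vanish on $I\cap\fh$, since each $e_i$ generates $\tilde\g$ as an ideal. The sum of the translates of $I$ under the torus defining the $Q$-grading is a graded ideal with the same zero weight space. Its image in $\g$ is a proper graded ideal, hence central \cite[Proposition 1.7]{K}. Finally, an element of $\bar\g$ commuting with all $e_i$ generates an ideal whose heights are bounded above, and such an ideal is zero. The case of the $f_i$ is symmetric.
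\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $S$ so that Proposition \ref{key} holds for both $L$ and $\g$. By Cassels' embedding theorem \cite{C}, for any finite set of nonzero elements of $F$ there are embeddings $F\hookrightarrow\mathbb Q_p$, for infinitely many $p$, sending these elements to units. So we can choose an infinite set of primes, and an embedding $S\hookrightarrow\ZZ_p$ for each of them, such that every nonzero element of $S$ is a unit for all but finitely many $p$.

Fix a nonprincipal ultrafilter on this set. Sequences indexed by $p$ are taken modulo the ultrafilter, and statements about $p$ are meant for almost all $p$. The ultraproduct $K$ of the fields $\FF_p$ contains $F$. It has at most the cardinality of $\CC$, and $F$ is countable, so we may embed $K$ in $\CC$ over $F$. Put $L_K=L_F\otimes K$ and $\g_K=\g_\ZZ\otimes K$.

The algebra $U(L_p)=U(\g_p)$ has two length functions, defined by $Y$ and by the $e_i,f_i,h_i$. Each is at most $d$ times the other, where $d$ does not depend on $p$. For $\fa=\g$ or $L$, the sequences of elements of $\fa_p$ of bounded length form the Lie algebra $\fa_K$. Such a sequence is central in $\fa_K$ exactly when its terms are central, since this can be tested on generators.

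\smallskip
\emph{Step 1: a common extension.} Let $\fm_p$ be the augmentation ideal of the center of $U(\g_p)$. Call a sequence $z_p\in\fm_p$ \emph{moderate} if the length of $z_p$ is $O(p)$.

The length filtration of $U(\g_\ZZ)$ is spanned by PBW monomials, where a basis vector of degree $\beta\ne0$ has weight $|\mathrm{ht}\,\beta|$ and $h_i$ has weight $1$. So its terms are direct summands, and for this length we have $\ell(\{z,w\})\le\ell(z)+\ell(w)$. Therefore the classes of moderate sequences in the ultraproduct of the $\fm_p/\fm_p^2$ form a Lie algebra $E$ over $K$.

Let $\fa=\g$ or $L$. Lemma \ref{center} applies to $\fa_p$. By part (i), every element of $E$ is represented by a moderate sequence $y_p^p-x_p$, with $x_p,y_p\in\fa_p$ and $y_p$ of bounded length. By part (ii), sending it to the class of $(y_p)$ defines a homomorphism
$$\lambda_\fa:E\to\bar\fa_K .$$
Its kernel $N_\fa$ consists of the classes of moderate sequences in $\fz(\fa_p)$.

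\smallskip
\emph{Step 2: both maps are surjective.} For large $p$ the derivations $(\ad e_i)^p$ and $(\ad f_i)^p$ kill the generators of $\g_p$. So $e_i^p,f_i^p$ are central and define elements $E_i,F_i\in E$. Their images under $\lambda_\g$ generate $\bar\g_K$.

For $\lambda_L$ we deduce a bound on an element, uniform in $p$, from a bound on its $p$-th power. An argument of this kind for commutative rings is used in \cite[Section 3]{T2}. Let $p>d^2$. By Lemma \ref{center}(i), the images of $e_i^p,f_i^p$ in $U(\bar L_p)$ are polynomials of degree at most $d$ in the images of central elements $\pi_j=y_j^p-x_j$ of $Y$-length at most $dp$. Indeed, the factors with $y_j=0$ vanish in $U(\bar L_p)$, and the others have length at least $p$.

Define a new length $\ell'$ on $U(\bar L_p)$ by giving weight $1$ to the $\bar y_j$, and weight $p$ to the $\bar x_j$ and to the images of the elements of $Y$. Then $\ell'(e_i^p),\ell'(f_i^p)\le dp$. By \eqref{val} we get $\ell'(e_i),\ell'(f_i)\le d$, and hence $\ell'(h_i)\le 2d$. So $\ell'(\bar y)\le2d^2$ for $y\in Y$. If $p>2d^2$, no generator of weight $p$ fits in this bound, and $\bar y$ is a linear combination of Lie words of length at most $2d^2$ in the $\bar y_j$. The same combination of Poisson brackets of the $\pi_j$ gives a moderate sequence, which $\lambda_L$ sends to $\bar y$. Thus $\lambda_L$ is surjective.

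\smallskip
\emph{Step 3: the affine case.} By Proposition \ref{key}, both $N_\g$ and $N_L$ lie in the span of the class of $c$. This class is central in $E$, because $c$ is central in $U(\g_\ZZ)$. The quotients $\bar\g_K$ and $\bar L_K$ have trivial centers, since $\g$ and $L$ are perfect. Hence $N_\g=\fz(E)=N_L$.

\smallskip
\emph{Step 4: the indefinite case.} We claim that $N_L\subset N_\g$.

Let $H_i\in E$ be the class of $h_i^p-h_i$. The elements $e_i^p,f_i^p,h_i^p-h_i$ satisfy \eqref{rel} under the Poisson bracket. Indeed, $\{e_i^p,f_i^p\}=h_i^p-h_i$ by Lemma \ref{bracket} for $\mathfrak{sl}_2$. The last two relations follow from
$$(h+pa)^p-(h+pa)\equiv h^p-h-pa \pmod{p^2}.$$
In the remaining relations the obvious lifts commute. So we have a homomorphism $\tilde\g_K\to E$ sending $e_i,f_i,h_i$ to $E_i,F_i,H_i$.

Call a $\tilde\g_K$-module \emph{thin} if, for each vector $v$, every sufficiently long product of the $f_i$ sends $v$ to a vector which is killed by all sufficiently long products of the $e_i$. Subquotients of thin modules are thin. A nonzero thin module contains a nonzero vector killed by all $e_i$ or by all $f_i$. So $\bar\g_K$ is not thin, by Lemma \ref{standard}(ii).

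On the other hand, $N_\g$ is thin. By Lemma \ref{bracket}, the operator $\{f_i^p,-\}$ preserves the graded space $\fz(\g_p)$, and it lowers degrees by $p\alpha_i$. It also preserves the part with degrees in $Q_+$. For if $\beta\in Q_+$ is a root or zero and $\beta-p\alpha_i\in-Q_+$, then $\beta$ is $0$ or $\alpha_i$, and $\beta-p\alpha_i$ is neither a root nor zero. A moderate sequence in $\fz(\g_p)$ involves only heights $O(p)$. So a bounded number of these operators kill its part with degrees in $Q_+$. What remains is a moderate sequence with degrees in $-Q_+$. By symmetry it is killed by all sufficiently long products of the $\{e_i^p,-\}$.

Suppose that $N_L\not\subset N_\g$. As $\bar\g_K$ is simple, $E=N_L+N_\g$. Then $\bar L_K$ is a quotient of $N_\g$, so it is thin. If the image of $\tilde\g_K$ in $\bar L_K$ were nonzero, it would surject onto $\bar\g_K$ by Lemma \ref{standard}(ii), which is impossible. Hence $\lambda_L(H_i)=0$ for all $i$. By Lemma \ref{center}(iii), the elements $e_i^p,f_i^p$ vanish in $U(\bar L_p)$. This algebra is a domain generated by the images of the $e_i,f_i$, so $\bar L_p=0$. Then $U(L_p)=U(\g_p)$ is commutative, a contradiction. The claim follows.

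\smallskip
\emph{Step 5: conclusion.} In both cases $N_L\subset N_\g$. Extending scalars from $K$ to $\CC$, we get a surjection $\bar\phi:\bar L\to\bar\g$. By Lemma \ref{standard}(i) it lifts to $\phi:L\to\g$, and $\phi$ is surjective because $\g$ is perfect.

The map $\bar\phi$ is injective in case (a) by Step 3, and in case (b) by simplicity. In case (c), $\fz(\g_p)$ is the reduction of $\fz(\g_\ZZ)$ for large $p$. Then $N_\g$ is central in $E$, so $N_\g/N_L$ is central in $\bar L_K$ and vanishes. In all three cases $\phi$ is therefore a central extension of $\g$. It splits by Lemma \ref{standard}(i), and since $L$ is perfect, its kernel is zero.
\end{proof}

We end with the comparison of two Kac--Moody algebras.

\begin{cor}\label{KM}
Let $A,B$ be indecomposable generalized Cartan matrices, not both of finite type. If $U(\g_A)\cong U(\g_B)$, then $\g_A\cong\g_B$.
\end{cor}

\begin{proof}
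If one of the matrices is affine, apply Theorem \ref{main}(a). Otherwise we may assume that $A$ is indefinite and that $B$ is finite or indefinite. Then $\bar\g_B$ is simple, by Lemma \ref{standard}(ii) in the indefinite case, and Theorem \ref{main}(b) applies with $L=\g_B$.
\end{proof}

\begin{thebibliography}{CPRW}

\bibitem[AP]{AP} J.~Alev, P.~Polo, \emph{A rigidity theorem for finite group actions on enveloping algebras of semisimple Lie algebras}, Adv. Math. 111 (1995).

\bibitem[BK]{BK} A.~Belov-Kanel, M.~Kontsevich, \emph{Automorphisms of the Weyl algebra}, Lett. Math. Phys. 74 (2005).

\bibitem[BP]{BP} J.~Bergen, D.~S.~Passman, \emph{Delta methods in enveloping rings}, J. Algebra 133 (1990).

\bibitem[BS]{BS} R.~Biswal, S.~J.~Sierra, \emph{Ideals in enveloping algebras of affine Kac--Moody algebras}, arXiv:2112.08334.

\bibitem[CPRW]{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud, F.~Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, arXiv:1904.03585.

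\bibitem[C]{C} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976).

\bibitem[K]{K} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KR]{KR} V.~G.~Kac, A.~Radul, \emph{Poisson structure for restricted Lie algebras}, The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000.

\bibitem[PK]{PK} D.~H.~Peterson, V.~G.~Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. USA 80 (1983).

\bibitem[RU]{RU} D.~Riley, H.~Usefi, \emph{The isomorphism problem for universal enveloping algebras of Lie algebras}, Algebr. Represent. Theory 10 (2007).

\bibitem[R]{R} L.~H.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[SSW]{SSW} L.~W.~Small, J.~T.~Stafford, R.~B.~Warfield, \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. 97 (1985).

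\bibitem[S]{S} M.~E.~Sweedler, \emph{Hopf algebras}, Benjamin, 1969.

\bibitem[T1]{T1} A.~Tikaradze, \emph{On automorphisms of enveloping algebras}, arXiv:1705.08035.

\bibitem[T2]{T2} A.~Tikaradze, \emph{On the isomorphism problem for the rings of differential operators on smooth affine varieties}, arXiv preprint, 2018.

\bibitem[Ts]{Ts} Y.~Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. 42 (2005).

\bibitem[U]{U} H.~Usefi, \emph{Isomorphism invariants of enveloping algebras}, arXiv:1411.3734.

\end{thebibliography}

\end{document}
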